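\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Generic categories by lexicographic descent]{Finite length in generic categories\\ by lexicographic descent}
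\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganapathy recently proved a structure theorem for Grothendieck categories
satisfying eleven axioms modelled on generic categories in positive
characteristic. We give a short proof of this theorem. The simple objects are
found directly, by minimizing a tuple of dimensions of Hom spaces in the
lexicographic order, and the results on injectives are deduced afterwards. Two of
the axioms turn out to be unnecessary: (1) local noetherianity, and (2) a
non-embedding condition which was previously checked by growth estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
The asymptotic behaviour of a module in representation stability is recorded by
its image in the generic category, where torsion modules have been killed. Two
basic questions about such a category are whether its finitely generated objects
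have finite length, and what its simple objects are. In characteristic zero, they
were answered by Sam--Snowden \cite{SS16} for FI-modules and by Snowden
\cite{Sno21} for modules over polynomial $\GL$-algebras. In both cases there is an
ample supply of finitely generated injectives.

This supply typically disappears in positive characteristic. Nagpal \cite{Nag21}
nevertheless classified the simple generic VI-modules in non-describing
characteristic, by constructing them explicitly. Ganapathy \cite{Gan26} then found
a formal explanation. He lists Properties (A1)--(A11) of a category $\cA$ with
distinguished objects $K_\lambda \subset I_\lambda$, and shows that they control a
chain of subcategories $\cA_{\le 0} \subset \cA_{\le 1} \subset \cdots$. Each
$\cA_{\le n}$ has finitely many simples, one inside each $K_\lambda$ with
$|\lambda| \le n$, and their injective envelopes in $\cA_{\le n}$ have finite
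length. The theorem applies to VI-modules, and to equivariant modules over
truncated polynomial rings and exterior algebras.

The proof in \cite{Gan26}, which is the only one we know of, establishes the six
parts of the theorem by a simultaneous induction on $n$. The parts are entangled
because the simples of $\cA_{\le n}$ are cut out using the injectives of
$\cA_{\le n-1}$. The inductive step takes eleven lemmas and corollaries, and relies
on an appendix about localizing subcategories and Baer's criterion. The purpose of
this note is to remove that entanglement.

\subsection{Results}
We prove all parts of \cite[Theorem~2.6]{Gan26}, stated below as
Theorem~\ref{thm:main}, without using (A8) or (A11). The proof occupies
Section~\ref{ss:proof}.

The idea is as follows. Let $E_j$ be the direct sum of the $I_\mu$ with $|\mu|=j$.
To a subobject $N$ of $K_\lambda$, where $|\lambda|=n$, attach the tuple
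\[
h(N) = \bigl(\dim \Hom(N,E_{n-1}),\ \dim \Hom(N,E_{n-2}),\ \ldots,\ \dim \Hom(N,E_0)\bigr).
\]
The functors $\Hom(-,E_j)$ are not exact, so an individual entry may grow when $N$
shrinks. However, on passing to a nonzero proper subobject of $N$, some entry
changes, and \emph{the first entry to change goes down}. A nonzero $N$ with $h(N)$
lexicographically minimal is therefore simple. Finite length and the
classification of simples follow in a few lines, before any injective object or
any property of $\cA_{\le n}$ has been used.

Both of the discarded axioms carry a cost in \cite{Gan26}. Property (A8) is
verified there by a separate growth estimate in each application
\cite[Lemmas~3.15 and~4.8]{Gan26}; we find that it follows from the other axioms.
Property (A11), local noetherianity, is singled out in a footnote of \cite{Gan26}
as a possible obstacle to treating linear-oligomorphic groups in positive
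characteristic. It is now absent from the abstract theorem, although the known
applications still use noetherianity to verify (A2).

\subsection{Relation to other work}
\subsubsection{Generic categories}
The axioms and the statement of the theorem are Ganapathy's, and they build on a
framework of Sam--Snowden \cite[Section~4.1]{Sno21}. We assume no result from
these papers, but several of our steps adapt arguments from \cite{Gan26}.
Lemma~\ref{lem:degree} condenses Lemma~2.3 and the proof of Lemma~2.10 there. The
dimension shift in Lemma~\ref{lem:ext} appears in Lemma~2.15 there, for simple
objects and after finite length is known. Our separation of the simples, our
Lemma~\ref{lem:socle}, and our proof of part~(d) are shortened forms of the
arguments for Lemmas~2.16, A.9 and~2.17 there. The new points are that the Ext
vanishing can be proved first, and that it yields the descent of
Proposition~\ref{prop:descent}. This replaces the simultaneous induction.

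\subsubsection{Stratified categories}
Reordering a filtration by means of one-sided Ext vanishing is a standard device
for quasi-hereditary algebras; see \cite{DR92}. Wiggins \cite{Wig23} gives criteria
for a category built from recollements to have finite length and enough
projectives. In a recollement, every object has a largest quotient in the smaller
category. In our setting, the existence of such a quotient of $K_\lambda$ is the
main thing to be proved.

\subsubsection{Ordinal length}
Measuring chains of submodules by ordinals goes back to Bass \cite{Bas71} and
Gulliksen \cite{Gul73}. The tuple $h(N)$, read as an ordinal below $\omega^n$, is
an invariant in the same spirit. We use nothing from that theory.

\subsection{Notation}
We write $\bN=\{0,1,2,\ldots\}$. An object is \emph{finitely generated} if, whenever
it is the sum of a family of subobjects, it is the sum of a finite subfamily.
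Objects of finite length, and quotients of finitely generated objects, are finitely
generated. The socle $\soc X$ is the sum of the simple subobjects of $X$. A full
subcategory is \emph{localizing} if it is closed under subobjects, quotients,
extensions and direct sums. We use two standard facts \cite{Gab62}: a Grothendieck
category has injective envelopes, and its localizing subcategories are again
Grothendieck categories.

\section{Filtering by degree}\label{s:main}
Throughout this section, $k$ is a field and $\cA$ is a $k$-linear Grothendieck
abelian category. All Hom and Ext groups are computed in $\cA$.

\subsection{Framework}
We recall the setting of \cite[Section~2.1]{Gan26}. We are given a set
$\cL=\bigsqcup_{n \in \bN}\cL_n$, and nonzero finitely generated objects
$K_\lambda \subset I_\lambda$ of $\cA$ indexed by $\lambda \in \cL$. We write
$|\lambda|=n$ when $\lambda \in \cL_n$.

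\begin{definition}
An object is \emph{$K$-filtered} if it has a finite filtration whose factors are
isomorphic to objects $K_\lambda$. We add \emph{of degree $\le n$}, or \emph{of
degree $n$}, if the indices can all be taken to satisfy $|\lambda| \le n$, or
$|\lambda|=n$, respectively. An object is \emph{gr-subK of degree $\le n$} if it has
a finite filtration each of whose factors embeds in a $K$-filtered object of degree
$\le n$.
\end{definition}

We denote by $\cA_{\le n}$ the smallest localizing subcategory containing every
$K_\lambda$ with $|\lambda| \le n$; in particular $\cA_{\le -1}=0$. An object of
$\cA_{\le n}$ has the same subobjects in $\cA_{\le n}$ as in $\cA$. So being simple,
finitely generated or of finite length means the same in both categories.

The axioms are the following, numbered as in \cite{Gan26}.
\begin{enumerate}[label=\textup{(A\arabic*)}, leftmargin=4em]
\item Each $\cL_n$ is finite.
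\item $\Hom(C,D)$ and $\Ext^1(C,D)$ are finite-dimensional if $C$ and $D$ are
finitely generated.
\item $\Ext^i(K_\lambda,K_\mu)=0$ if $|\lambda|<|\mu|$ and $i \ge 0$.
\item $\Ext^i(K_\lambda,I_\mu)=0$ if $|\lambda|\le|\mu|$ and $i>0$.
\item Each $I_\lambda/K_\lambda$ is $K$-filtered of degree $|\lambda|$.
\item Each ring $\End(I_\lambda)$ is local.
\item If $|\lambda|=|\mu|$, then a map $K_\lambda \to I_\mu$ is either zero or
injective.
\item $K_\lambda$ does not embed in a gr-subK object of degree $\le |\lambda|-1$.
\item $\Hom(K_\lambda,I_\mu)=0$ if $|\lambda|=|\mu|$ and $\lambda \ne \mu$.
\item Finitely generated objects are subobjects of $K$-filtered objects.
\item $\cA$ is locally noetherian.
\end{enumerate}

\begin{definition}
We set $H_\lambda = \bigcap_f \ker f$, where $f$ runs over the maps from
$K_\lambda$ to finitely generated objects of $\cA_{\le |\lambda|-1}$.
\end{definition}

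The next theorem is \cite[Theorem~2.6]{Gan26} with two hypotheses removed.

\begin{theorem}\label{thm:main}
Suppose that \textup{(A1)--(A7)}, \textup{(A9)} and \textup{(A10)} hold, and let
$n \in \bN$.
\begin{enumerate}
\item The finitely generated objects of $\cA_{\le n}$ have finite length.
\item The $H_\lambda$ with $|\lambda| \le n$ are simple, and each simple object of
$\cA_{\le n}$ is isomorphic to exactly one of them.
\item If $|\lambda| \le n$, then $K_\lambda/H_\lambda$ belongs to
$\cA_{\le |\lambda|-1}$.
\item If $|\lambda| \le n$, then the injective envelope $J_{\lambda,n}$ of
$H_\lambda$ in $\cA_{\le n}$ has finite length.
\item If $|\lambda|=n$, then $J_{\lambda,n}=I_\lambda$.
\item If $|\lambda| \le n$, then $J_{\lambda,n}$ is gr-subK of degree $\le n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
From now on the hypotheses of the theorem are in force. For $j \in \bN$ put
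$E_j=\bigoplus_{|\mu|=j} I_\mu$. By (A1) and (A5), this is a finite sum and is
$K$-filtered of degree $j$.

The \emph{degree} $\deg M$ of an object $M$ is the least $d \ge -1$ such that $M$
embeds in a $K$-filtered object of degree $\le d$, or $\infty$ if there is no such
$d$. Thus only the zero object has degree $-1$, passing to a subobject cannot raise
the degree, and an object of degree $\le n$ lies in $\cA_{\le n}$. Finitely
generated objects have finite degree by (A10).

\begin{lemma}\label{lem:degree}\leavevmode
\begin{enumerate}
\item A nonzero object $M$ of finite degree has a nonzero map to some $K_\mu$ with
$|\mu|=\deg M$.
\item If $0 \ne N \subset K_\lambda$, then $\deg(K_\lambda/N)<|\lambda|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Embed $M$ in an object $C$ with a filtration
$0=C^0 \subset \cdots \subset C^t=C$, where $C^i/C^{i-1} \cong K_{\mu_i}$ and
$|\mu_i| \le \deg M$. If $|\mu_i|>|\mu_{i+1}|$, then the extension
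$C^{i+1}/C^{i-1}$ splits by (A3), and its two factors can be interchanged. So we
may assume $|\mu_1| \le \cdots \le |\mu_t|$. Take $r$ minimal with $M \subset C^r$.
Then $M \to C^r/C^{r-1} \cong K_{\mu_r}$ is nonzero. Since $C^r$ is $K$-filtered of
degree $\le |\mu_r|$, we have $|\mu_r|=\deg M$.

(b) The quotient $K_\lambda/N$ is finitely generated, and we may assume it is
nonzero. By (a), there is a map $K_\lambda \to K_\mu \subset I_\mu$ which is neither
zero nor injective, with $|\mu|=\deg(K_\lambda/N)$. Now (A3) excludes
$|\lambda|<|\mu|$, and (A7) excludes $|\lambda|=|\mu|$.
\end{proof}

\begin{lemma}\label{lem:ext}
If $\deg M \le j$, then $\Ext^i(M,E_j)=0$ for all $i>0$. If $\deg M<j$, then also
$\Hom(M,E_j)=0$.
\end{lemma}
\begin{proof}
Fix $j$ and induct on $d=\deg M$, the case $d=-1$ being trivial. Let $i \ge 0$, with
$i>0$ if $d=j$. Intersecting $M$ with the filtration of a $K$-filtered object that
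contains it, we obtain a finite filtration of $M$ whose factors are subobjects
$N \subset K_\lambda$ with $|\lambda| \le d$. It suffices to show
$\Ext^i(N,E_j)=0$ for each nonzero such $N$. Consider the exact sequence
\begin{equation}\label{eq:shift}
\Ext^i(K_\lambda,E_j) \longrightarrow \Ext^i(N,E_j) \longrightarrow
\Ext^{i+1}(K_\lambda/N,E_j).
\end{equation}
The left term vanishes by (A4) if $i>0$. If $i=0$, it vanishes by (A3), as
$|\lambda|<j$ and $E_j$ is $K$-filtered of degree $j$. The right term vanishes by
induction, since $\deg(K_\lambda/N)<d$ by Lemma~\ref{lem:degree}(b).
\end{proof}

We come to the key step.

\begin{proposition}\label{prop:descent}
Every $K_\lambda$ has a simple subobject.
\end{proposition}
\begin{proof}
Let $n=|\lambda|$. For $N \subset K_\lambda$ put $h_j(N)=\dim_k \Hom(N,E_j)$, which
is finite by (A2) and the sequence \eqref{eq:shift} with $i=0$. The lexicographic
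order well-orders $\bN^n$, so we can choose a nonzero $N \subset K_\lambda$ for which
$h(N)=(h_{n-1}(N),\ldots,h_0(N))$ is minimal.

Suppose $0 \ne N' \subsetneq N$, and let $m$ be the degree of $Q=N/N'$. As
$0 \ne Q \subset K_\lambda/N'$, Lemma~\ref{lem:degree}(b) gives $0 \le m<n$. For
$j \ge m$ we have $\Ext^1(Q,E_j)=0$ by Lemma~\ref{lem:ext}, and hence
\[
h_j(N') = h_j(N)-\dim_k \Hom(Q,E_j).
\]
The space $\Hom(Q,E_j)$ is zero for $j>m$ by Lemma~\ref{lem:ext}, and nonzero for
$j=m$ by Lemma~\ref{lem:degree}(a). So $h(N')<h(N)$, a contradiction. Thus $N$ is
simple.
\end{proof}

Fix a simple subobject $S_\lambda \subset K_\lambda$ for each $\lambda$. By
Lemma~\ref{lem:degree}(b),
\begin{equation}\label{eq:quot}
\deg(K_\lambda/S_\lambda)<|\lambda|.
\end{equation}

\begin{corollary}\label{cor:simples}\leavevmode
\begin{enumerate}
\item All finitely generated objects of $\cA$ have finite length.
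\item $S_\lambda$ has degree $|\lambda|$ and is the only simple subobject of
$K_\lambda$.
\item Each simple object of $\cA$ is isomorphic to $S_\lambda$ for exactly one
$\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By \eqref{eq:quot} and induction on $|\lambda|$, each $K_\lambda$ has finite
length. Now apply (A10).

(b) A simple subobject $S \subset K_\lambda$ embeds in $E_{|\lambda|}$, so it has
degree exactly $|\lambda|$ by Lemma~\ref{lem:ext}. By \eqref{eq:quot} it cannot
embed in $K_\lambda/S_\lambda$, whence $S=S_\lambda$.

(c) A simple object embeds in some $K_\lambda$ by Lemma~\ref{lem:degree}(a), so it is
isomorphic to $S_\lambda$. Suppose $S_\lambda \cong S_\mu$. Then $|\lambda|=|\mu|$ by
(b), so $\Ext^1(K_\lambda/S_\lambda,I_\mu)=0$ by \eqref{eq:quot} and
Lemma~\ref{lem:ext}. The embedding $S_\lambda \cong S_\mu \subset I_\mu$ therefore
extends to $K_\lambda$, and (A9) gives $\lambda=\mu$.
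\end{proof}

Only one fact about the subcategories $\cA_{\le n}$ is needed.

\begin{lemma}\label{lem:socle}
Every nonzero object $X$ of $\cA_{\le n}$ contains a copy of some $S_\lambda$ with
$|\lambda| \le n$. In particular, $S_\mu$ lies in $\cA_{\le n}$ if and only if
$|\mu| \le n$.
\end{lemma}
\begin{proof}
Let $W$ be the injective envelope of $X$ in $\cA$. The objects $Y$ with
$\Hom(Y,W)=0$ form a localizing subcategory $\cT$. It omits $X$, so it omits some
$K_\lambda$ with $|\lambda| \le n$; choose one with $|\lambda|$ minimal. Then $\cT$
contains $K_\lambda/S_\lambda$ by \eqref{eq:quot}, so it omits $S_\lambda$. Thus
$S_\lambda$ embeds in $W$, and its image lies in the essential subobject $X$. For
the last assertion, take $X=S_\mu$ and use Corollary~\ref{cor:simples}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts (a), (b) and (c).} By \eqref{eq:quot}, the finitely generated object
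$K_\lambda/S_\lambda$ lies in $\cA_{\le |\lambda|-1}$, so
$H_\lambda \subset S_\lambda$. By Lemma~\ref{lem:socle}, every map from $K_\lambda$
to an object of $\cA_{\le |\lambda|-1}$ kills $S_\lambda$. Hence
$H_\lambda=S_\lambda$. This gives (c), while (a) and (b) follow from
Corollary~\ref{cor:simples} and Lemma~\ref{lem:socle}.

\emph{Part (e).} Let $|\lambda|=n$. The object $I_\lambda$ lies in $\cA_{\le n}$ by
(A5); let $J$ be its injective envelope there. If $J \ne I_\lambda$, then
$J/I_\lambda$ contains some $S_\mu$ with $|\mu| \le n$ by Lemma~\ref{lem:socle}.
Since $\Ext^1(S_\mu,I_\lambda)=0$ by Lemma~\ref{lem:ext}, this lifts to a simple
subobject of $J$ meeting $I_\lambda$ in zero, although $I_\lambda$ is essential in
$J$. So $I_\lambda$ is injective in $\cA_{\le n}$. Being indecomposable by (A6), it
is the injective envelope of its nonzero subobject $H_\lambda$.

\emph{Part (d).} As $\soc J_{\lambda,n}=H_\lambda$, it suffices to show that any $X$
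in $\cA_{\le n}$ whose socle has finite length is itself of finite length. We induct
on $n \ge -1$, the case $n=-1$ being trivial. Let $X'$ be the largest subobject of
$X$ lying in $\cA_{\le n-1}$. It has finite length by induction. The quotient
$Y=X/X'$ has no nonzero subobject in $\cA_{\le n-1}$, so $\soc Y$ is a direct sum of
copies of the $S_\mu$ with $|\mu|=n$. Each occurs finitely often, by (A2) and the
exact sequence
\[
\Hom(S_\mu,\soc X)=\Hom(S_\mu,X) \longrightarrow \Hom(S_\mu,Y) \longrightarrow
\Ext^1(S_\mu,X').
\]
By (A1), $\soc Y$ thus embeds in $E_n^{\oplus r}$ for some finite $r$. By (e), the
embedding extends to a map $Y \to E_n^{\oplus r}$. The kernel of this map has zero
socle, so it is zero by Lemma~\ref{lem:socle}. Since $E_n$ has finite length by (a),
so do $Y$ and $X$.

\emph{Part (f).} By (d) and (b), $J_{\lambda,n}$ has a composition series with
factors $H_\mu \subset K_\mu$, where $|\mu| \le n$. This is a filtration of the
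required kind.
\end{proof}

\subsection{The omitted axioms}
We close by determining the status of (A8) and (A11). The second statement below,
with Corollary~\ref{cor:simples}(c), recovers \cite[Corollary~2.7]{Gan26}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, Property \textup{(A8)} holds.
Property \textup{(A11)} holds if and only if every object of $\cA$ is a sum of
finitely generated subobjects, and in that case $\cA$ is locally artinian.
\end{corollary}
\begin{proof}
A gr-subK object of degree $\le |\lambda|-1$ lies in $\cA_{\le |\lambda|-1}$. By
Lemma~\ref{lem:socle} it contains no copy of $S_\lambda$, and hence none of
$K_\lambda$. For the rest, noetherian objects are finitely generated, and finitely
generated objects have finite length by Corollary~\ref{cor:simples}(a). So these
three classes of objects coincide.
\end{proof}

\end{document}
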